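# Global uniqueness for the conductivity from one component of the magnetic field in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic resonance electrical impedance tomography (MREIT) seeks the conductivity of a body from the single component $B_z$ of the magnetic field produced by injected currents. We prove global uniqueness theorems in three dimensions, with no smallness, symmetry or analyticity assumption. Under a nontrapping condition, or a generic condition on the boundary values, two generic currents determine a scalar conductivity up to scale from $B_z$ alone. If the voltage is also recorded on an arbitrarily thin strip, they determine every smooth scalar conductivity. We also prove Lipschitz stability with one current, and show that finitely many $B_z$ images determine a generic anisotropic tensor up to scale.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth connected boundary and outward normal $\nu$. Write $x=(x_1,x_2,z)$ and $e=(0,0,1)$. A *conductivity* is a positive function $\sigma\in C^\infty(\overline\Omega)$. A *current* is an element of the space $\mathcal G$ of mean-zero functions in $H^4(\partial\Omega)$. The potential $u\in C^3(\overline\Omega)$ of a current $g$ solves
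$$\operatorname{div}(\sigma\nabla u)=0,\qquad \sigma\partial_\nu u=g,\qquad \int_{\partial\Omega}u=0 .$$
An MRI scanner measures only the component of the induced magnetic field along its axis. In suitable units this is
$$B_\sigma g(x)=e\cdot\operatorname{curl}\int_\Omega\frac{\sigma\nabla u(y)}{4\pi|x-y|}\,dy,\qquad x\in\Omega .$$
Since $B_{c\sigma}=B_\sigma$, the basic question of MREIT is whether the images $B_\sigma g_1,B_\sigma g_2$ of two suitable currents determine $\sigma$ up to a constant factor.

### Previous results

If all three components of the field are known, so is the current density. Two transversal current densities then determine a scalar conductivity up to scale [8, 11]. Bal, Guo and Monard [4] recover an anisotropic tensor locally from $n+2$ current densities in dimension $n$. They note the practical difficulty of measuring all components, which requires rotating the subject.

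For $B_z$ data, uniqueness is known in the two-dimensional model, with two currents [10] or with one current and boundary information [14, 18]. In that model $B_z$ determines the whole current density, a reduction which is unavailable in three dimensions. There the harmonic $B_z$ algorithm is known to converge for small contrast [13]. Three-dimensional uniqueness is posed as an open problem in the survey of Seo and Woo [17], and Song, Sadleir and Liu [18] record the three-dimensional one-current problem as open.

For anisotropic MREIT there are numerical methods [16], and a uniqueness theorem for orthotropic tensors with known conductivity ratios [12]. I know of no earlier global uniqueness theorem from $B_z$ for general three-dimensional conductivities, scalar or anisotropic.

### New results

Put
$$\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b,\qquad X_a=e\times\nabla a,\qquad T=e\times\nu .$$
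Vector fields act as derivations, so $X_ab=\{a,b\}$. The field $X_a$ is divergence free and tangent to the horizontal slices $\Omega_z$ of $\Omega$. Tildes mark objects belonging to a second conductivity.

A potential $u$ is *nontrapping* if $X_u\varphi>0$ on $\overline\Omega$ for some $\varphi\in C^1(\overline\Omega)$. This holds if $\partial_1u>0$. It also holds for $u_1$ under the usual MREIT hypothesis that $\{u_1,u_2\}\ne0$ on $\overline\Omega$: take $\varphi=\pm u_2$.

Let $f_k$ be the nonconstant elements of an orthonormal eigenbasis of $-\Delta_{\partial\Omega}$, with eigenvalues $\lambda_k\asymp k$. A *random current* is
$$g=g^0+\varepsilon\sum_{k\geq1}\lambda_k^{-3}\eta_kf_k ,$$
where $g^0\in\mathcal G$ and $\varepsilon>0$ are arbitrary, and the $\eta_k$ are independent standard Gaussians. Almost surely $g\in\mathcal G$. Thus any current can be used after an arbitrarily small perturbation. All exceptional null sets below may depend on the true conductivity, but **not on its competitor**.

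**Theorem 1 ($B_z$ alone).** *Assume $T\neq0$ on a dense subset of $\partial\Omega$, and let $\sigma$ be a conductivity.*

*(a) Let $g_1$ be any current and $g_2$ a random current. Almost surely, every conductivity $\tilde\sigma$ with $\tilde u_1$ nontrapping and*
$$B_{\tilde\sigma}g_j=B_\sigma g_j,\qquad j=1,2,\tag{1}$$
*is a constant multiple of $\sigma$.*

*(b) Suppose $\nu_3\,T\sigma\ne0$ on a dense subset of $\partial\Omega$. Let $g_1,g_2$ be independent random currents. Almost surely, every conductivity $\tilde\sigma$ satisfying (1) is a constant multiple of $\sigma$.*

*(c) With no further hypothesis, the operator $B_\sigma$ determines $\sigma$ up to a constant factor.*

For strictly convex $\Omega$, the hypothesis in (b) says only that there is no boundary patch on which $\sigma$ is a function of $z$ alone.

A little voltage data removes all conditions on the conductivities. Call an open set $\Gamma\subset\partial\Omega$ *spanning* if, for almost every $z$, it meets the boundary of every component of $\Omega_z$. On a convex body, any thin strip from bottom to top is spanning.

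**Theorem 2 ($B_z$ and voltages).** *Fix $\sigma$, an open set $\Gamma\subset\partial\Omega$, and currents $g_1,\dots,g_m$. In each case below, $\tilde\sigma=\sigma$ is the only conductivity such that, for all $j$, $B_{\tilde\sigma}g_j=B_\sigma g_j$ and $u_j-\tilde u_j$ is constant on $\Gamma$.*

*(i) $m=1$, $\Gamma=\partial\Omega$, and $u_1$ is not constant on any horizontal simple closed curve in $\Omega$.*

*(ii) $m=2$, $\Gamma$ is spanning, and $\{u_1,u_2\}\neq0$ on $\Omega\cup\Gamma$.*

*(iii) $m=2$, $\Gamma$ is spanning, and $g_1,g_2$ are independent random currents. The conclusion then holds almost surely.*

**Theorem 3 (stability with one current).** *Suppose the potential $u$ of $(\sigma,g)$ is nontrapping. For every $A$ there is $C$ such that*
$$\|\sigma-\tilde\sigma\|_{L^2(\Omega)}\le C\Big(\|\Delta(B_\sigma g-B_{\tilde\sigma}g)\|_{L^2(\Omega)}+\|u-\tilde u\|_{L^2(\partial\Omega)}\Big)$$
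*whenever $\|\log\tilde\sigma\|_{C^2(\overline\Omega)}\le A$ and $\tilde\sigma=\sigma$ on $\partial\Omega$.*

Finally, let $\gamma$ be a smooth symmetric positive definite tensor on $\overline\Omega$, and define $B_\gamma$ in the same way. Let $\Omega^\gamma\subset\Omega$ be the open set where $\gamma$ is not of the form $\operatorname{diag}(a,a,b)$. These matrices have codimension four, so $\Omega^\gamma=\Omega$ for generic $\gamma$.

**Theorem 4 (anisotropic tensors).** *Let $g_1,\dots,g_{157}$ be independent random currents. Almost surely, every smooth symmetric positive definite $\tilde\gamma$ with $\Delta B_{\tilde\gamma}g_j=\Delta B_\gamma g_j$ in $\Omega$ for all $j$ is a constant multiple of $\gamma$ on each component of $\Omega^\gamma$. If $\Omega^\gamma$ is dense, then $\tilde\gamma=c\gamma$ on $\Omega$.*

### Scope

Theorems 1 and 2 cannot hold for all currents. If the domain, conductivity and current are rotationally symmetric about the $z$-axis, then $B_\sigma g=0$ by (2) below.

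Voltage data do not remove this obstruction. On the unit ball take $g=\nu_3$ and $\sigma_t=1+ta-(1-t)b$, where $0\le a,b\le\frac12$ are nonzero radial bumps with disjoint supports. The boundary voltage is $c(t)\nu_3$, and $c(0)>1>c(1)$ by Dirichlet's principle. So some $\sigma_t\not\equiv1$ has the same $B_z$ and the same voltage as $\sigma=1$.

Theorem 4 also needs a restriction on $\gamma$, since $\Delta B_\gamma g=0$ for every $\gamma=\operatorname{diag}(1,1,b(x))$ and every $g$.

I do not know whether Theorem 1(b) holds without its boundary hypothesis. The number 157 has not been optimized.

### Method

The difference of two conductivities satisfies a transport equation coupled to an elliptic equation. The Carleman estimate for the elliptic equation loses half a power of the large parameter, and the one for the transport equation gains a full power. So the support of the difference is invariant under the flow of $X_u$, which gives Theorem 2.

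For Theorem 1(a), we show that once the boundary values are fixed, the first current confines the competitors to a countable union of finite-dimensional sets. The second current almost surely eliminates all of them. This step and Theorem 4 rest on a count of Taylor coefficients.

Unique continuation was used for other hybrid problems by Bal [3]. Coupling Carleman estimates with first-order equations is familiar from the Bukhgeim–Klibanov method [6]. Random boundary data were used in hybrid imaging by Alberti [1], and random measurements for finite-dimensional unknowns in [2].

## 2. Preliminaries

The formula for $B_\sigma g$ defines a continuous function on $\mathbb R^3$ which tends to zero at infinity and satisfies
$$-\Delta B_\sigma g=\{\sigma,u\}\mathbf 1_\Omega-\sigma\,Tu\;dS_{\partial\Omega}.\tag{2}$$
For two conductivities and one current, put
$$h=\sigma-\tilde\sigma,\qquad v=u-\tilde u,\qquad D=\sigma\nabla u-\tilde\sigma\nabla\tilde u=\tilde\sigma\nabla v+h\nabla u .$$
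Then
$$\operatorname{div}D=0,\qquad \nu\cdot D|_{\partial\Omega}=0,\qquad \Delta(B_\sigma g-B_{\tilde\sigma}g)=X_uh-X_{\tilde\sigma}v\ \text{ in }\Omega.\tag{3}$$
If $B_\sigma g=B_{\tilde\sigma}g$ in $\Omega$, the maximum principle gives equality outside as well. Hence (2) yields
$$X_uh=X_{\tilde\sigma}v\ \text{ in }\Omega,\qquad T\cdot D=0\ \text{ on }\partial\Omega.\tag{4}$$

The next lemma is the Lax–Malgrange duality argument for Runge approximation.

**Lemma 5.** *Let $L=\operatorname{div}\gamma\nabla$ and $p\in\Omega$. The $k$-jets at $p$ of solutions $u\in C^\infty(\overline\Omega)$ of $Lu=0$ form a space of dimension at least $(k+1)^2$. The horizontal derivatives $\partial_1^i\partial_2^ju(p)$, $i+j\le k$, can be prescribed arbitrarily.*

*Proof.* Suppose a polynomial $a$ satisfies $a(\partial)u(p)=0$ for all solutions. The distribution $\mu=a(-\partial)\delta_p$ annihilates constants. So $Lw=\mu$ has a solution with zero conormal derivative, smooth away from $p$.

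By Green's formula, $w|_{\partial\Omega}$ is orthogonal to all smooth currents. After subtracting a constant, $w$ has zero Cauchy data, and unique continuation shows that it is supported at $p$. Comparing highest derivatives of $\delta_p$ in $Lw=\mu$, we see that the top-degree part of $a$ is divisible by $\gamma(p)\xi\cdot\xi$.

No nonzero polynomial in $\xi_1,\xi_2$ has this property, which proves the second claim. Also, the annihilator of the space of $k$-jets has dimension at most $\binom{k+1}3$. The first claim follows from $\binom{k+3}3-\binom{k+1}3=(k+1)^2$. ∎

The following dimension argument is of a type used in embedding theory [15].

**Lemma 6.** *Let $S\subset\mathbb R^d$, $d\geq0$, and let $E$ be a Hilbert space. Let $a\mapsto F_a\in\mathcal L(\mathcal G,E)$ be Lipschitz on $S$, with $\operatorname{rank}F_a>d$ for all $a\in S$. Then a random current almost surely satisfies $F_ag\ne0$ for all $a\in S$.*

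*Proof.* Extend $F$ to $\overline S$ by continuity and fix $a_0\in S$. The $f_k$ span a dense subspace, so there are $d+1$ indices $k$ for which the $F_{a_0}f_k$ are independent. Let $\pi$ be the orthogonal projection onto their span. The corresponding vectors $\pi F_af_k$ remain a basis for $a$ in a compact neighborhood $S_0$ of $a_0$ in $\overline S$.

Freeze all the other $\eta_k$. The equation $\pi F_ag=0$ then expresses the remaining $d+1$ Gaussians as a Lipschitz function of $a\in S_0$. The image of this function is null in $\mathbb R^{d+1}$. By Fubini, the closed set $\{g:F_ag=0\text{ for some }a\in S_0\}$ has probability zero. Countably many sets $S_0$ cover $S$. ∎

**Lemma 7.** *Almost surely, a random current $g$ has the following property: every classical pseudodifferential operator $\mathcal P$ on $\partial\Omega$ with $\mathcal Pg=0$ is smoothing.*

*Proof.* Choose countably many operators $\mathcal Q$ of order zero, with nonzero principal symbols, such that every nonempty open cone contains the microsupport of one of them. If $\mathcal P$ is not smoothing, its leading nonzero symbol is elliptic on an open cone. Then $\mathcal Pg=0$ implies $\mathcal Qg\in C^\infty$ for one of the chosen $\mathcal Q$, by microlocal elliptic regularity [7, §18.1].

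Fix $\mathcal Q$. The operator $\Delta_{\partial\Omega}^{-3}\mathcal Q^*$, with the inverse defined as zero on constants, has exact order $-6$. It is therefore unbounded from $H^{-7}$ to $L^2$. So there are smooth $\psi_n$ with $\|\psi_n\|_{H^{-7}}=1$ such that the Gaussian variables $\langle\mathcal Qg,\psi_n\rangle$ have variance tending to infinity. For each $R$,
$$\mathbb P(\|\mathcal Qg\|_{H^7}\le R)\le\mathbb P(|\langle\mathcal Qg,\psi_n\rangle|\le R)\to0 .$$
Thus almost surely no $\mathcal Qg$ is smooth. ∎

## 3. Propagation along horizontal equipotentials

Write $\|f\|_\tau=\|e^{\tau\varphi}f\|_{L^2}$. We use two published results.

**Carleman estimate** (a special case of Imanuvilov–Puel [9]). Let $Z\subset\mathbb R^3$ be compact, $x_0\notin Z$, and $\varphi=\exp(-\lambda|x-x_0|^2)$ with $\lambda$ fixed and sufficiently large. There are $C,\tau_0$ such that
$$\tau^3\|w\|_\tau^2+\tau\|\nabla w\|_\tau^2\le C\big(\|f\|_\tau^2+\tau^2\|F\|_\tau^2\big),\qquad \tau\geq\tau_0,\tag{5}$$
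whenever $w\in H^1$ and $f,F\in L^2$ are supported in $Z$ and $\Delta w=f+\operatorname{div}F$.

**Bony's theorem** [5, Théorème 2.1]. Let $K$ be relatively closed in an open set $U$, and let $X$ be a locally Lipschitz vector field. Suppose $X(p)$ is tangent to $\partial\mathbb B$ whenever $\mathbb B\subset U\setminus K$ is an open ball and $p\in K\cap\partial\mathbb B$. Then every trajectory of $X$ in $U$ that meets $K$ lies in $K$.

**Proposition 8.** *Let $U\subset\mathbb R^3$ be open, $0<\rho\in C^1(U)$ and $u_j\in C^2(U)$. Suppose $h\in L^2_{\rm loc}$ and $v_j\in H^1_{\rm loc}$ satisfy, as distributions,*
$$\operatorname{div}(\rho\nabla v_j+h\nabla u_j)=0,\qquad X_{u_j}h=X_\rho v_j,\qquad 1\le j\le m.\tag{6}$$
*Then $K=\operatorname{supp}(h,\nabla v_1,\dots,\nabla v_m)$ is invariant under the flow of each $X_{u_j}$.*

*Proof.* We verify Bony's hypothesis. Suppose that $\mathbb B\subset U\setminus K$, that $p\in K\cap\partial\mathbb B$, and that $X=X_{u_j}$ is transversal to $\partial\mathbb B$ at $p$. Drop the index $j$, and subtract a constant so that $v=0$ on $\mathbb B$.

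Let $x_0$ be the midpoint between $p$ and the center of $\mathbb B$. Choose a small closed ball $Z\subset U$ about $p$ on which $X\cdot(x-x_0)\ne0$, and take $\varphi$ as in (5). Then $|X\varphi|\ge c>0$ on $Z$, and $\varphi<\varphi(p)$ outside $\mathbb B\cup\{p\}$.

Choose a smooth cutoff $\chi$ supported in the interior of $Z$ and equal to $1$ near $p$. Put $h_0=\chi h$ and $v_0=\chi v$. The field $G=\nabla v+h\nabla u/\rho$ satisfies $\operatorname{div}G=-G\cdot\nabla\log\rho$. Consequently
$$\Delta v_0=f-\operatorname{div}(h_0\nabla u/\rho),\qquad f=-\chi G\cdot\nabla\log\rho+G\cdot\nabla\chi+\operatorname{div}(v\nabla\chi).$$
Together with the second equation in (6), this gives
$$|f|\le C(|\nabla v_0|+|h_0|)+R,\qquad |Xh_0|\le C|\nabla v_0|+R,$$
where $R\in L^2$ is supported in $\operatorname{supp}\nabla\chi\setminus\mathbb B$. On that compact set, $\varphi\le\varphi(p)-2\delta$ for some $\delta>0$.

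Since $\operatorname{div}X=0$,
$$\tau\int(X\varphi)\,h_0^2e^{2\tau\varphi}=-\int h_0\,(Xh_0)\,e^{2\tau\varphi}.\tag{7}$$
Friedrichs' mollification lemma justifies this identity, because $X\in C^1$ and $h_0,Xh_0\in L^2$. It follows that
$$\tau^2\|h_0\|_\tau^2\le C(\|\nabla v_0\|_\tau^2+\|R\|_\tau^2).$$
Substituting into (5) gives
$$\tau^3\|v_0\|_\tau^2+\tau\|\nabla v_0\|_\tau^2+\tau^2\|h_0\|_\tau^2\le C(\|\nabla v_0\|_\tau^2+\|R\|_\tau^2).$$
For large $\tau$ the gradient term is absorbed, so $\|v_0\|_\tau+\|h_0\|_\tau\le Ce^{\tau(\varphi(p)-2\delta)}$. Letting $\tau\to\infty$ shows that $h=v=0$ near $p$.

Every $v_i$ now solves $\operatorname{div}(\rho\nabla v_i)=0$ near $p$ and is constant on $\mathbb B$. By ordinary unique continuation it is constant near $p$. Thus $p\notin K$, a contradiction. ∎

### Proof of Theorem 2

Subtract constants so that $v_j=0$ on $\Gamma$. By (3) and (4), system (6) holds in $\Omega$ with $\rho=\tilde\sigma$. Let $K\subset\Omega$ be the corresponding support.

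*Boundary step.* We claim that $K$ misses a neighborhood of any $p\in\Gamma$ at which some $Tu_j(p)\ne0$.

On $\Gamma$ we have $0=T\cdot D_j=h\,Tu_j$, so $h=0$ on $\Gamma$ near $p$. Extend $h$ and all the $v_i$ by zero across the boundary, and extend $u_i,\tilde\sigma$ as $C^2$ functions. The zero extensions are Lipschitz near $p$, and $\nu\cdot D_i=0$. Hence (6) holds in a full neighborhood of $p$. Since $X_{u_j}\cdot\nu=-Tu_j\neq0$, the trajectory through $p$ leaves $\overline\Omega$. Proposition 8 proves the claim.

By Sard's theorem, almost every height $z$ is *regular*, meaning that $T\ne0$ at all boundary points of that height.

*Case (i).* Fix a regular height. Almost every value is regular both for $u_1|_{\Omega_z}$ and for $u_1|_{\partial\Omega_z}$. Closed curves are excluded, so the corresponding level sets consist of arcs ending at boundary points where $Tu_1\neq0$. These arcs are trajectories of $X_{u_1}$, and hence miss $K$. They are dense in $\Omega_z$, because $u_1$ is not constant on any horizontal disc. Thus $h=0$.

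*Cases (ii) and (iii).* Write $X_j=X_{u_j}$. Fix a countable dense set of regular heights at which the spanning condition holds. For each component $O$ of each of these slices, choose $p_O\in\Gamma\cap\partial O$. We need two properties:

- (α) $Tu_1(p_O)$ and $Tu_2(p_O)$ are not both zero.
- (β) $X_1u_2$ and $X_1^2u_2$ have no common zero on any segment in $O$ whose endpoints have rational horizontal coordinates.

Both are immediate in case (ii).

In case (iii), the functional $g\mapsto Tu(p_O)$ is nonzero, so (α) holds almost surely. For (β), fix one of the countably many segments. By Lemma 5, the map $g\mapsto(\partial_1u,\partial_2u)(a)$ has rank two at each point $a$ of the segment. It is Lipschitz in $a$ by interior regularity. Lemma 6 with $d=1$ shows that almost surely $X_1\ne0$ along the segment. Given such a $g_1$, the map $g\mapsto(X_1u,X_1^2u)(a)$ also has rank two by Lemma 5. Applying Lemma 6 to $g_2$ gives (β).

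Suppose $h\not\equiv0$. Then $K\cap O$ has nonempty interior in some $O$. By (α) and the boundary step, $O\setminus K$ is also nonempty. Join these two open subsets of $O$ by a polygonal path with rational vertices. The path meets the relative boundary $\Sigma$ of $K\cap O$ in $O$.

The flows of $X_1,X_2$ are local homeomorphisms of $O$ preserving $K$, so they preserve $\Sigma$. If $X_1,X_2$ are independent at a point of $K\cap O$, their flows sweep out a neighborhood of that point, which is therefore not in $\Sigma$. Hence $X_1u_2=\{u_1,u_2\}=0$ on $\Sigma$. Differentiating along the flow of $X_1$ gives $X_1^2u_2=0$ on $\Sigma$. This contradicts (β). ∎

**Remark.** If $\sigma|_\Gamma$ is known, the proof uses only $\Delta B_z$ in $\Omega$ and the Cauchy data on $\Gamma$. It is then unaffected by the harmonic stray field of the lead wires. Case (ii) applies in this form to any electrode model, with $\Gamma$ in the insulated part of the boundary.

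## 4. An a priori estimate and stability

**Lemma 9.** *Suppose $X_u\varphi\ge1$ on $\overline\Omega$ and $h=0$ on $\partial\Omega$. Put $r=\Delta(B_\sigma g-B_{\tilde\sigma}g)$ in $\Omega$. Then*
$$\|h\|_{L^2(\Omega)}+\|v\|_{H^1(\Omega)}\le C\big(\|r\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}\big),$$
*where $C$ depends only on bounds for $\|\varphi\|_{C^1}$, $\|\log\tilde\sigma\|_{C^1}$ and $\|\nabla u\|_\infty$.*

*Proof.* Identity (7) holds for $h$ on $\Omega$, since $h$ vanishes on the boundary. With (3) it gives
$$\tau\|h\|_\tau\le C\|\nabla v\|_\tau+\|r\|_\tau .$$
Also $\int_\Omega D\cdot\nabla(e^{2\tau\varphi}v)=0$ by (3). Expanding and using Cauchy–Schwarz gives
$$\|\nabla v\|_\tau\le C(\|h\|_\tau+\tau\|v\|_\tau).$$
The constants are independent of $\tau$. Combine the two inequalities and fix $\tau$ large. ∎

### Proof of Theorem 3

Suppose the estimate fails along a sequence $\tilde\sigma_n$. Divide the corresponding $h_n,v_n,r_n$ by $\|h_n\|_{L^2}$. Then $\|h_n\|_{L^2}=1$, while $r_n\to0$ in $L^2(\Omega)$ and $v_n\to0$ in $L^2(\partial\Omega)$.

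Testing (3) against $v_n$ bounds $\nabla v_n$ in $L^2$, so $v_n$ is bounded in $H^1$. Along a subsequence,
$$h_n\rightharpoonup h\text{ in }L^2,\qquad v_n\rightharpoonup v\text{ in }H^1,\qquad \tilde\sigma_n\to\rho>0\text{ in }C^1 .$$
Here $v\in H^1_0(\Omega)$. Lemma 9 and Rellich's theorem give $v\ne0$.

For every $\psi\in C_c^\infty(\mathbb R^3)$,
$$\int_\Omega(\tilde\sigma_n\nabla v_n+h_n\nabla u)\cdot\nabla\psi=0,\qquad -\int_\Omega h_nX_u\psi=\int_\Omega(X_{\tilde\sigma_n}v_n+r_n)\psi .$$
Extend $u,\rho$ to a neighborhood of $\overline\Omega$ and pass to the limit. The zero extensions of $h,v$ satisfy (6) there. By Proposition 8, $\operatorname{supp}(h,\nabla v)$ is a nonempty compact invariant subset of $\overline\Omega$. At a maximum point of $\varphi$ on this set, $X_u\varphi=0$. This contradicts nontrapping. ∎

## 5. Determination at the boundary

We use the result of Sylvester and Uhlmann [19] that the Dirichlet-to-Neumann map $\Lambda_\sigma$ is a classical elliptic pseudodifferential operator, whose full symbol determines all derivatives of $\sigma$ on $\partial\Omega$. The Neumann-to-Dirichlet map $N_\sigma$ is a parametrix for it.

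**Proposition 10.** *Assume $T\ne0$ on a dense subset of $\partial\Omega$, and let $g$ have the property in Lemma 7. If $B_\sigma g=B_{\tilde\sigma}g$, then $\sigma-c\tilde\sigma$ vanishes to infinite order on $\partial\Omega$ for some constant $c>0$.*

*Proof.* By (4), the operator $\mathcal P=\sigma TN_\sigma-\tilde\sigma TN_{\tilde\sigma}$ annihilates $g$. It is therefore smoothing.

Write $\sigma=e^{2a}$. The substitution $w=e^au$ turns the conductivity equation into $\Delta w=qw$ with $q=e^{-a}\Delta e^a$. The Dirichlet-to-Neumann map of this equation differs from that of the Laplacian, $\Lambda_1$, by an operator of order $-1$. Hence $\Lambda_\sigma=e^a(\Lambda_1-\partial_\nu a)e^a$ modulo order $-1$. Modulo order $-2$, we obtain
$$\sigma TN_\sigma=(T-2Ta)\,e^{a}\big(N_1+N_1(\partial_\nu a)N_1\big)e^{-a}.$$
The principal symbol of $N_1$ is $|\xi|^{-1}$, and that of $e^a[N_1,e^{-a}]$ is $-i\,\xi\cdot\nabla a/|\xi|^3$. So $\sigma TN_\sigma-TN_1$ has order $-1$, and its principal symbol at a unit tangent vector $\xi$ is
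$$-2Ta+(T\cdot\xi)(\xi\cdot\nabla a+i\,\partial_\nu a).$$

Since $\mathcal P$ is smoothing, this expression vanishes when $a$ is replaced by $b=a-\tilde a$. At a point where $T\ne0$, taking $\xi\perp T$ gives $Tb=0$. The other choices of $\xi$ then give $\nabla b=0$. By density and connectedness, $b$ is constant on $\partial\Omega$.

Rescale $\tilde\sigma$ so that $b=0$ there. Then $T(N_\sigma-N_{\tilde\sigma})$ is smoothing. The symbol of $T$ is nonzero on a dense set, so $N_\sigma-N_{\tilde\sigma}$ has no nonzero leading symbol and is smoothing too. Thus $\Lambda_\sigma-\Lambda_{\tilde\sigma}$ is smoothing, and [19] applies. ∎

### Proof of Theorem 1(b)

Take $g_1,g_2$ satisfying the conclusions of Lemma 7 and of Theorem 2(iii) with $\Gamma=\partial\Omega$. By Proposition 10, we may rescale $\tilde\sigma$ so that $h$ and $\nabla h$ vanish on $\partial\Omega$. Equations (3) and (4) then give
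$$\nu\cdot\nabla v_j=T\cdot\nabla v_j=X_\sigma\cdot\nabla v_j=0\quad\text{on }\partial\Omega .$$
But $\det(\nu,T,X_\sigma)=\nu_3\,T\sigma$ is nonzero on a dense set. So each $v_j$ is constant on $\partial\Omega$, and Theorem 2(iii) gives $\tilde\sigma=\sigma$. ∎

## 6. Counting Taylor coefficients

By Lemma 5, the dimension of the space of $k$-jets of solutions grows quadratically in $k$. We show that agreement of the data for two different conductivities forces linear growth at some point.

**Lemma 11.** *Let $l$ be a positive definite quadratic form on $\mathbb R^3$, and let $a$ be a homogeneous polynomial of degree $n$ not divisible by $l$. In every degree $d$, the homogeneous polynomials $P$ with $l(\partial)P=a(\partial)P=0$ form a space of dimension at most $2n$.*

*Proof.* This space is dual to the degree-$d$ part of $\mathbb R[\xi]/(l,a)$. The form $l$ is irreducible, so multiplication by $a$ is injective on $\mathbb R[\xi]/(l)$, whose degree-$d$ part has dimension $2d+1$. The dimension is therefore $2n$ if $d\ge n$, and $2d+1<2n$ otherwise. ∎

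Let $E$ be a vector space of pairs $(u,v)$ of smooth germs at $p$, and fix a *shift* $r\in\{-1,0,1,2\}$. For $d\ge0$, let $E_d\subset E$ be defined by $u=O(|x-p|^d)$ and $v=O(|x-p|^{d+r})$. The *leading pair* $(P,Q)$ of an element of $E_d$ consists of its Taylor terms of degrees $d$ and $d+r$. Either term may be zero, and a term of degree $-1$ is zero by convention.

**Lemma 12.** *Suppose that for every $d$ the leading pairs form a space of dimension at most $C$. Then the $k$-jets of the first components of $E$ span at most $C(k+1)+\binom{r+2}{3}$ dimensions.*

*Proof.* The codimension of $E_0$ in $E$ is at most $\binom{r+2}3$. That of $E_{d+1}$ in $E_d$ is at most $C$. First components of elements of $E_{k+1}$ have zero $k$-jet. ∎

**Proposition 13.** *Suppose $\sigma-\tilde\sigma$ vanishes to infinite order on $\partial\Omega$, and $B_\sigma-B_{\tilde\sigma}$ has finite rank. Then $\sigma=\tilde\sigma$.*

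*Proof.* Put $s=\sqrt\sigma$, $q=\Delta s/s$, $Y=X_s$ and $w=su$, and likewise with tildes. Note that $\{\sigma,u\}=2Yw$. Let $E$ be the space of pairs $(w,\tilde w)$ produced by currents in $\ker(B_\sigma-B_{\tilde\sigma})$. These pairs satisfy
$$\Delta w=qw,\qquad\Delta\tilde w=\tilde q\tilde w,\qquad Yw=\tilde Y\tilde w.\tag{8}$$
The kernel has finite codimension. So by Lemma 5, at every interior point the dimensions of the spaces of $k$-jets of $w$ and of $\tilde w$ grow quadratically in $k$.

*Step 1: a polynomial identity.* At a point $p\in\Omega$, set
$$Y(\xi)=Y\cdot\xi,\qquad A(\xi)=\sum_{i,j}\partial_iY_j\,\xi_i\xi_j,$$
and define $\tilde Y(\xi),\tilde A(\xi)$ similarly. We claim that
$$\Theta(\xi):=Y(\xi)\tilde A(\xi)-\tilde Y(\xi)A(\xi)\equiv0.\tag{9}$$
Apply $\Delta$ to the last equation in (8) and use the first two. This shows that $A(\partial)w-\tilde A(\partial)\tilde w$ is a linear first-order expression in $w,\tilde w$. Hence leading pairs with shift $0$ satisfy
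$$\Delta P=\Delta Q=0,\qquad Y(\partial)P=\tilde Y(\partial)Q,\qquad A(\partial)P=\tilde A(\partial)Q,$$
with coefficients frozen at $p$. It follows that $\Theta(\partial)P=\Theta(\partial)Q=0$.

Since $Y,\tilde Y$ are horizontal, the cubic $\Theta$ has degree at most one in $\xi_3$. If it is nonzero, it is therefore not divisible by $|\xi|^2$. Lemma 11 then bounds the dimension of the leading pairs by $12$, and Lemma 12 contradicts quadratic growth. This proves (9).

*Step 2: $Y$ and $\tilde Y$ are everywhere linearly dependent.* Let $U$ be the open set where $\{s,\tilde s\}\ne0$. There $Y(\xi)$ and $\tilde Y(\xi)$ are coprime. By (9), at each point of $U$ there is a vector $\ell$ with
$$A(\xi)=(\ell\cdot\xi)Y(\xi),\qquad\tilde A(\xi)=(\ell\cdot\xi)\tilde Y(\xi).$$
Taking traces gives $\ell\cdot Y=\operatorname{div}Y=0$, and likewise $\ell\cdot\tilde Y=0$. So $\ell$ is vertical, and $A,\tilde A$ vanish on horizontal vectors. This says that $\partial_1\partial_2s=0$ and $\partial_1^2s=\partial_2^2s$ in $U$, and the same holds for $\tilde s$.

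Let $O$ be a component of a horizontal slice of $U$. On $O$, the horizontal gradients of $s$ and $\tilde s$ must have the form $\alpha(x_1,x_2)+c$, with constants $\alpha\in\mathbb R$ and $c\in\mathbb R^2$. Hence $\{s,\tilde s\}$ is affine on $O$. It vanishes on $\partial O$, including the points of $\partial\Omega$, where $\nabla s=\nabla\tilde s$. Since $O$ is bounded, it vanishes on $O$. Therefore $U$ is empty.

*Step 3: $q=\tilde q$ wherever $Y\neq0$ or $\tilde Y\ne0$.* By symmetry, consider a point $p$ with $Y(p)\ne0$. Near $p$, write $\tilde Y=\kappa Y$. Identity (9) becomes $Y(\xi)^2\,\xi\cdot\nabla\kappa=0$, so $\kappa$ is constant. The function $V=w-\kappa\tilde w$ satisfies
$$YV=0,\qquad(\Delta-\tilde q)V=(q-\tilde q)w .$$
Leading pairs of $(w,V)$ with shift $2$ thus satisfy
$$\Delta P=0,\qquad Y(\partial)Q=0,\qquad\Delta Q=(q-\tilde q)(p)\,P .$$
If $q(p)\ne\tilde q(p)$, then $Y(\partial)P=0$. By Lemma 11, $P$ ranges over at most two dimensions, and so does $Q$ when $P=0$. Lemma 12 again contradicts quadratic growth.

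*Step 4: conclusion.* In the interior of $\{Y=\tilde Y=0\}$, both $q$ and $\tilde q$ locally depend only on $z$. With Step 3, this shows that the horizontal gradient of $q-\tilde q$ vanishes on a dense set, and so everywhere. Since $q=\tilde q$ on $\partial\Omega$, we get $q=\tilde q$ in $\Omega$. Finally,
$$\operatorname{div}\big(\sigma\nabla(\tilde s/s)\big)=s\Delta\tilde s-\tilde s\Delta s=0,$$
and $\tilde s/s=1$ on the boundary. Hence $\tilde s=s$. ∎

Theorem 1(c) follows at once from Propositions 10 and 13.

### Proof of Theorem 1(a)

Let $\mathcal M$ be the set of conductivities $\tilde\sigma\ne\sigma$ such that $\sigma-\tilde\sigma$ vanishes to infinite order on $\partial\Omega$, $\tilde u_1$ is nontrapping, and $B_{\tilde\sigma}g_1=B_\sigma g_1$. This set does not depend on $g_2$. By Lemma 7 and Proposition 10, it suffices to show that almost surely $B_{\tilde\sigma}g_2\ne B_\sigma g_2$ for every $\tilde\sigma\in\mathcal M$.

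Write $\mathcal M=\bigcup_n\mathcal M_n$, where $\mathcal M_n$ is defined by three bounds:

- $\|\log\tilde\sigma\|_{C^1}\le n$;
- $\|\nabla\tilde u\|_\infty\le n\|g\|_{\mathcal G}$ for every current $g$;
- $X_{\tilde u_1}\varphi\ge1$ for some $\varphi$ with $\|\varphi\|_{C^1}\le n$.

Fix $n$. For $\sigma',\sigma''\in\mathcal M_n$, let $v=u_1'-u_1''$. Their data for $g_1$ agree, so Lemma 9 gives
$$\|\sigma'-\sigma''\|_{L^2}+\|v\|_{H^1}\le C_n\|v\|_{L^2}.$$
Let $\Pi v\in\mathbb R^d$ list the first $d$ coefficients of $v$ in the Neumann eigenbasis of $\Omega$. For $d=d(n)$ large, $\|v\|_{L^2}\le|\Pi v|+(2C_n)^{-1}\|v\|_{H^1}$. Therefore
$$\|\sigma'-\sigma''\|_{L^2}\le C_n|\Pi u_1'-\Pi u_1''|.\tag{10}$$
So $\mathcal M_n$ is parametrized injectively by $a=\Pi\tilde u_1$, which ranges over a subset of $\mathbb R^d$.

For any current $g$, the energy estimate for (3) bounds the difference of the two current densities in $L^2$ by $C\|\sigma'-\sigma''\|_{L^2}\|g\|_{\mathcal G}$. The Biot–Savart kernel is locally integrable, so
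$$\|B_{\sigma'}-B_{\sigma''}\|_{\mathcal G\to L^2(\Omega)}\le C\|\sigma'-\sigma''\|_{L^2}.$$
By (10), the operator $F_a=B_{\tilde\sigma}-B_\sigma$ is Lipschitz in $a$. By Proposition 13, it always has infinite rank. Lemma 6 shows that almost surely $F_ag_2\ne0$ for all $a$. Taking the union of the null sets over $n$ completes the proof. ∎

## 7. Proof of Theorem 4

Put $L=\operatorname{div}\gamma\nabla$ and $Mu=e\cdot\operatorname{curl}(\gamma\nabla u)$, so that $-\Delta B_\gamma g=Mu$ in $\Omega$. Their second-order parts are $l(\partial)$ and $m(\partial)$, where $l(\xi)=\gamma\xi\cdot\xi$ and
$$m(\xi)=\gamma_{12}(\xi_1^2-\xi_2^2)+(\gamma_{22}-\gamma_{11})\xi_1\xi_2+\gamma_{23}\xi_1\xi_3-\gamma_{13}\xi_2\xi_3 .$$
The form $m$ is nonzero exactly on $\Omega^\gamma$. There it is not divisible by any definite quadratic form, since $m(e)=0$.

By Lemma 5, at each $p\in\Omega$ the map from a current to the $12$-jet of its potential has rank at least $13^2-1=168$. Apply Lemma 6 with $d=0$ successively to $g_1,g_2,\dots$, each time working modulo the span of the preceding jets. Almost surely we obtain:

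(∗) At every rational point of $\Omega$, the $12$-jets of $u_1,\dots,u_{157}$ are linearly independent.

Assume (∗), and let $\tilde\gamma$ have the same data. Every pair $(u,\tilde u)$ in the span of the $(u_j,\tilde u_j)$ satisfies
$$Lu=0,\qquad\tilde L\tilde u=0,\qquad Mu=\tilde M\tilde u .$$

*Step 1: the tensors are pointwise proportional on $\Omega^\gamma$.* Otherwise there is a nonempty open set on which $m\neq0$ and $\tilde l$ is not a multiple of $l$. On this set, $l$ does not divide $\tilde l\,m$. The operator $\tilde M$ has no zeroth-order term, so after shrinking the set, one of the following three cases holds throughout it. Work at a rational point of the set.

- **$\tilde m\neq0$.** Leading pairs with shift $0$ satisfy $l(\partial)P=0$, $\tilde l(\partial)Q=0$ and $m(\partial)P=\tilde m(\partial)Q$. Thus $(\tilde lm)(\partial)P=0$. By Lemma 11, $P$ ranges over at most $8$ dimensions, and $Q$ over at most $4$ when $P=0$.
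- **$\tilde m\equiv0$ and $\tilde M$ is a nonvanishing vector field $W$.** Use shift $-1$. The last equation becomes $m(\partial)P=W(\partial)Q$, and the same argument gives at most $8+2$ dimensions.
- **$\tilde M\equiv0$.** Use the pairs $(u,0)$ with shift $0$. Now $l(\partial)P=m(\partial)P=0$, which gives at most $4$ dimensions.

In every case, Lemma 12 bounds the dimension of the space of $12$-jets of $u$ by $12\cdot13=156$. This contradicts (∗).

*Step 2: the factor is locally constant.* Write $\tilde\gamma=e^\beta\gamma$ on $\Omega^\gamma$, and put $v=u-e^\beta\tilde u$. The field
$$\gamma\nabla u-\tilde\gamma\nabla\tilde u=\gamma\big(\nabla v+(u-v)\nabla\beta\big)$$
has zero divergence, and the vertical component of its curl vanishes. So leading pairs of $(u,v)$ with shift $1$ satisfy
$$l(\partial)P=0,\qquad l(\partial)Q+a(\partial)P=0,\qquad m(\partial)Q+b(\partial)P=0,$$
where $a(\xi)=\xi\cdot\gamma\nabla\beta$ and $b(\xi)=e\cdot(\xi\times\gamma\nabla\beta)$. Eliminating $Q$ gives $(ma)(\partial)P=0$.

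Suppose $\nabla\beta\neq0$ at a rational point of $\Omega^\gamma$. By Lemma 11, $P$ ranges over at most $6$ dimensions, and $Q$ over at most $4$ when $P=0$. Lemma 12 then gives the bound $10\cdot13+1<157$, contradicting (∗). So $\nabla\beta=0$ on $\Omega^\gamma$.

If $\Omega^\gamma$ is dense, both $\tilde\gamma=e^\beta\gamma$ and $\nabla\beta=0$ extend to $\Omega$ by continuity, with $\beta=\frac13\log(\det\tilde\gamma/\det\gamma)$. Hence $\beta$ is constant. ∎
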